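\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Y}{\mathcal{Y}}

\title{Intersection Theorems for Products of Middle Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $t$-intersecting families of $K$-sets that contain exactly half of each part of a partitioned ground set. When $K+t$ is even, we prove that a ball is a largest such family, for any number of parts of any sizes. This is a common generalization of the $4m$-conjecture of Erd\H{o}s, Ko, and Rado, proved by Ahlswede and Khachatrian, and of the even case of Katona's intersection theorem. When $K+t$ is odd, we determine the maximum provided that the parts have at most two different sizes. In particular, the problem for equal parts is solved for every $t$.
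\end{abstract}

\maketitle

\section{Introduction}

A family of sets is \emph{$t$-intersecting} if any two of its members have at least $t$ common points. Erd\H{o}s, Ko, and Rado~\cite{EKR} proved that for large $n$ a largest $t$-intersecting subfamily of $\binom{[n]}{k}$ is a \emph{$t$-star}, consisting of all $k$-sets through $t$ given points. They also observed that stars can be beaten in the middle layer. Their \emph{$4m$-conjecture} asserts that a largest $2$-intersecting subfamily of $\binom{[4m]}{2m}$ is formed by the sets with more than $m$ points in $[2m]$. It was settled in 1997 by the complete intersection theorem of Ahlswede and Khachatrian~\cite{AK}. For every choice of the parameters, that theorem gives a set $S$ such that the \emph{Frankl family} of all $k$-sets $A$ with $2|A\cap S|\ge |S|+t$ is largest. Without a restriction on the sizes of the sets, the problem had been solved by Katona~\cite{Katona}.

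In the multi-part version of the problem, the ground set is a disjoint union $X_1\cup\dots\cup X_p$ with $|X_i|=n_i\ge 2k_i\ge 2$, and the ambient family is the direct product
\[
\HH:=\{A\subseteq X_1\cup\dots\cup X_p: |A\cap X_i|=k_i \text{ for all } i\}.
\]
Frankl~\cite{Frankl} showed that a star is a largest $1$-intersecting subfamily of $\HH$. Ahlswede, Aydinian, and Khachatrian~\cite{AAK} solved the variant in which any two members must share at least $t_i$ points of $X_i$ for some $i$. For $t$-intersecting families, where the common points may be spread over the parts, much less is known. The case of equal parts with all $k_i=1$ was settled by Ahlswede and Khachatrian~\cite{AK-Hamming} and by Frankl and Tokushige~\cite{FT}. Yao, Lv, and Wang~\cite{YLW} proved that a $t$-star is largest when $n_i>2(t+1)pk_i^2$ for all $i$. Yao, Cao, and Wang~\cite{YCW} obtained the same conclusion when $n_i\ge 3ptk_i$, and they list a complete intersection theorem for direct products as an open problem.

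We treat the opposite end of the range, where stars are in general far from optimal. For the rest of the paper we assume that
\[
n_i=2k_i\quad (1\le i\le p),\qquad K:=k_1+\dots+k_p,\qquad 1\le t\le K.
\]
Let $M_t$ be the largest size of a $t$-intersecting subfamily of $\HH$, and write
\[
\K_t(S):=\{A\in\HH: 2|A\cap S|\ge |S|+t\}.
\]
Each of these families is $t$-intersecting. Fix a member $T\in\HH$. The number $s_r$ of sets $A\in\HH$ with $|T\setminus A|=r$ is given by
\[
\sum_{r}s_rx^r=\prod_{i=1}^p\,\sum_{a=0}^{k_i}\binom{k_i}{a}^2x^a.
\]
Our main result is the multi-part form of the $4m$-conjecture.

\begin{theorem}\label{thm:even}
If $K+t$ is even, then
\[
M_t=|\K_t(T)|=\sum_{r\le (K-t)/2}s_r.
\]
\end{theorem}

For the other parity we reduce the problem to a choice of an intersecting family on a set with one point for each part size. For one or two sizes this determines the maximum.

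\begin{theorem}\label{thm:odd}
Let $K+t=2m+1$. For each value taken by $k_1,\dots,k_p$, choose one point of $T$ in a part with that value, and let $Z$ be the set of chosen points. Then there is a $1$-intersecting family $\Y\subseteq 2^Z$ such that
\[
\{A\in\HH:|A\cap T|>m\}\cup\{A\in\HH:|A\cap T|=m,\ Z\setminus A\in\Y\}
\]
is a largest $t$-intersecting subfamily of $\HH$. If $k_1,\dots,k_p$ take at most two values, then
\[
M_t=\max_{z\in T}|\K_t(T\setminus\{z\})|.
\]
\end{theorem}

When the parts are equal, all points $z\in T$ are equivalent, and we obtain a formula for every $t$.

\begin{corollary}\label{cor:equal}
If $k_1=\dots=k_p$ and $\rho:=\lceil (K-t)/2\rceil$, then
\[
M_t=
\begin{cases}
s_0+\dots+s_{\rho-1}+s_\rho, & K+t \text{ even},\\[2pt]
s_0+\dots+s_{\rho-1}+\frac{\rho}{K}\,s_\rho, & K+t \text{ odd}.
\end{cases}
\]
\end{corollary}

For $p=1$ this is the case $n=2k$ of the complete intersection theorem, and for $k_1=\dots=k_p=1$ it is Katona's theorem. Our proof uses neither result. We do not settle the case of unbalanced parts, nor do we identify the best $\Y$ in Theorem~\ref{thm:odd} when there are three or more part sizes.

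These results can also be read as diametric theorems. With the distance $|A\setminus B|$, the family $\HH$ is the Cartesian product of the Johnson graphs $J(2k_i,k_i)$, and a subfamily is $t$-intersecting exactly when its diameter is at most $K-t$. Theorem~\ref{thm:even} says that for $2r<K$ no set of diameter $2r$ is larger than a ball of radius $r$. For the cube this is Kleitman's theorem~\cite{Kleitman}. The corresponding problem for grids and even tori was solved by Bollob\'as and Leader~\cite{BL}.

Our exchanges are versions of the pushing--pulling method of Ahlswede and Khachatrian~\cite{AK-push}. We also use a random modification that preserves weight in expectation; a device of this kind appears in the recent proof of the complete intersection theorem by Kupavskii and Shubin~\cite{KS}. In a single part, pushing--pulling sorts the relevant sets by size, and each size conflicts with just one other size. This fails for several parts, because the number of common points in a given part is not determined. We use instead a level-set argument that needs only a product inequality for each conflicting pair. A second difficulty is that each part, once symmetrized, retains one exceptional point. These points are removed two at a time by means of an inequality for sums of binomial coefficients.

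The results also give a multi-part version of Hilton's theorem~\cite{Hilton}. Two families are \emph{cross-$t$-intersecting} if every member of one shares at least $t$ points with every member of the other.

\begin{corollary}\label{cor:hilton}
Assume that $K+t$ is even or that $k_1,\dots,k_p$ take at most two values. If $\F_1,\dots,\F_q\subseteq\HH$ are pairwise cross-$t$-intersecting, then
\[
\sum_{j=1}^q|\F_j|\le \max\Bigl\{|\HH|,\ q\max_S|\K_t(S)|\Bigr\},
\]
and this bound is attained.
\end{corollary}

Section~\ref{sec:prelim} fixes the notation and proves the level-set lemma. In Section~\ref{sec:sym} we symmetrize each part, and in Section~\ref{sec:binomial} we prove the binomial inequality. Theorems~\ref{thm:even} and~\ref{thm:odd} are proved in Sections~\ref{sec:even} and~\ref{sec:odd}. Section~\ref{sec:examples} contains two examples and a conjecture, and Section~\ref{sec:hilton} derives Corollary~\ref{cor:hilton}.

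\section{Preliminaries}\label{sec:prelim}

For a set $I$ of vertices of a graph, $N(I)$ denotes the set of vertices with a neighbor in $I$. For a function $f$ on the vertices, put $f(I):=\sum_{v\in I}f(v)$.

\begin{lemma}\label{lem:level}
Let $f$ and $g$ be positive functions on the vertices of a nonempty finite graph, in which loops are allowed. Assume that
\[
g(u)g(v)\ge f(u)f(v)
\]
for every edge $uv$. Then $g(I)\ge f(N(I))$ for some nonempty set $I$. If the graph is bipartite with a given bipartition, then $I$ can be chosen inside one of the two classes.
\end{lemma}

\begin{proof}
Put $r:=\sqrt{f/g}$, let $R$ be the maximum of $r$, and let $I_s:=\{u:r(u)\ge s\}$ for $0<s\le R$. Since $r(u)r(v)\le 1$ on edges, every $v\in N(I_s)$ satisfies $s\le 1/r(v)$. Therefore
\[
\int_0^R g(I_s)\,ds=\sum_v g(v)r(v)=\sum_v\frac{f(v)}{r(v)}\ge\int_0^R f(N(I_s))\,ds,
\]
and one of the sets $I_s$ is as required. In the bipartite case, its intersections with the two classes have disjoint neighborhoods. Hence one of them is nonempty and satisfies the same inequality.
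\end{proof}

Order each $X_i$ so that $T_i:=T\cap X_i$ consists of its first $k_i$ points. Let $z_i$ be the last point of $T_i$, and write
\[
O_i:=T_i\setminus\{z_i\},\qquad O:=O_1\cup\dots\cup O_p.
\]
For $E\subseteq T$ we write $E_i:=E\cap T_i$. A family is \emph{symmetric on} a set $P$ if it is invariant under all permutations of $P$.

The \emph{shift from $y$ to $x$} replaces $y$ by $x$ in each member of a family that contains $y$ and not $x$, unless the resulting set is already in the family. It is standard that shifts preserve the $t$-intersecting property~\cite{EKR}. A subfamily of $\HH$ is \emph{shifted} if it is closed under replacing a point by an earlier unused point of the same part.

Several of our exchanges may leave the size of a family unchanged, so we introduce weights to break ties. For $0\le j\le p$ and $A\in\HH$, put
\[
\omega_j(A):=\lambda^{|A\cap T|}\prod_{\substack{i\le j\\ z_i\in A}}\mu_i.
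\]
The weight of a family is the sum of the weights of its members. We choose $\lambda>1$ and then $\mu_1,\dots,\mu_p\in(1/\lambda,1)$, one after another, so that these $p+1$ numbers are algebraically independent over $\mathbb{Q}$. As there are finitely many families, each number can be taken so close to $1$ that the following holds among the $t$-intersecting subfamilies of $\HH$: every maximizer of $\omega_0$ has maximum size, and every maximizer of $\omega_j$ also maximizes $\omega_{j-1}$.

Call a $t$-intersecting family \emph{optimal} if it maximizes $\omega_p$. An optimal family has size $M_t$ and maximizes every $\omega_j$. Replacing a point by an earlier point of its part does not decrease $\omega_p$, so a shifted optimal family exists.

\section{Symmetrizing the parts}\label{sec:sym}

In the next lemma we single out one part, identify it with $[2k]$, and write $A(s):=|A\cap[s]|$. Note that if a shifted family contains $A$, then it contains every $B\in\HH$ that agrees with $A$ on the other parts and satisfies $B(s)\ge A(s)$ for all $s$.

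\begin{lemma}\label{lem:step}
Let $2\le L\le k$, and let $\omega$ be a weight on $\HH$ that is invariant under the permutations of $[L]$. Let $\F$ be a $t$-intersecting family of maximum $\omega$-weight that is shifted and symmetric on $[L-1]$. Then there is a $t$-intersecting family of the same weight that is shifted and symmetric on $[L]$. Moreover, it is invariant under every part-preserving permutation that preserves $\F$ and fixes each point of $[L+1]$.
\end{lemma}

\begin{proof}
For $A\in\HH$, let $A^+$ and $A^-$ be obtained by moving the points of $A\cap[L]$ to the beginning and to the end of $[L]$, respectively. Since $\F$ is shifted, $A^-\in\F$ implies $A^+\in\F$. Given integers $1\le c\le\lceil L/2\rceil$ and $L<j\le 2k$, call $A$ \emph{favored} if either $A(L)<c$, or $c\le A(L)\le L-c$ and $j\in A$. Define
\[
\F_{c,j}:=\{A:A^-\in\F\}\cup\{A: A\text{ is favored and }A^+\in\F\}.
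\]
This family is symmetric on $[L]$.

We first show that it is $t$-intersecting. Let $A,B\in\F_{c,j}$, and put $a:=A(L)$, $b:=B(L)$, and $\tau:=|(A\cap B)\setminus[L]|$. It suffices to prove
\begin{equation}\label{eq:need}
\max\{0,a+b-L\}+\tau\ge t.
\end{equation}
The left-hand side equals both $|A^-\cap B^+|$ and $|A^+\cap B^-|$, so we may assume that $A^-,B^-\notin\F$. Then $A$ and $B$ are favored, and so $a,b\le L-c$. In particular $A^+$ and $B^+$ avoid the point $L$, and we may rearrange their points in $[L-1]$ without leaving $\F$. If $a+b<L$, we make them disjoint there and obtain $\tau\ge t$. If $a+b\ge L$, then $a,b\ge c$, so both sets contain $j$. We arrange them to cover $[L-1]$ and replace $j$ by $L$ in one of them. The two resulting members of $\F$ share $(a+b-L+1)+(\tau-1)$ points. This proves~\eqref{eq:need}.

Now choose $j$ uniformly from $\{L+1,\dots,2k\}$, and independently choose $c$ with
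\[
\mathbb{P}(c\le a)=\gamma(a):=\frac{a(2k-L)}{L(k-L+a)}\qquad\text{for all integers }1\le a\le L/2.
\]
This is possible because $\gamma$ is positive and nondecreasing on $[1,L/2]$, with $\gamma(L/2)=1$.

Consider the orbit of a set $A$ under the permutations of $[L]$, and put $a:=A(L)$. If the orbit is contained in $\F$, or disjoint from it, then the same is true for $\F_{c,j}$. Otherwise $A^+\in\F$, $A^-\notin\F$, and $1\le a\le L-1$. In this case $\F$ contains precisely the members of the orbit that avoid $L$, which form a fraction $(L-a)/L$ of it. The family $\F_{c,j}$ contains the whole orbit if $A$ is favored, and none of it otherwise. For $a\le L/2$ we have
\[
\mathbb{P}(A\text{ is not favored})=\gamma(a)\,\frac{k-L+a}{2k-L}=\frac aL,
\]
and for $a\ge L/2$ we have
\[
\mathbb{P}(A\text{ is favored})=\gamma(L-a)\,\frac{k-a}{2k-L}=\frac{L-a}{L}.
\]
Since $\omega$ is constant on orbits, $\mathbb{E}\,\omega(\F_{c,j})=\omega(\F)$. No outcome has larger weight than $\F$, so every outcome of positive probability has the same weight as $\F$. This applies in particular to $\F':=\F_{1,L+1}$.

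It remains to check that $\F'$ is shifted. Put $\widehat A:=A^+$ if $L+1\in A$, and $\widehat A:=A^-$ otherwise. Then $A\in\F'$ if and only if $\widehat A\in\F$. We have $\widehat A(s)=A(s)$ for $s\ge L$, and
\[
\widehat A(L-1)=\min\bigl\{L-1,\ \max\{0,A(L+1)-1\}\bigr\}.
\]
With the other parts fixed, membership of $\widehat A$ in $\F$ is a nondecreasing function of the numbers $\widehat A(s)$ with $s\ge L-1$. Hence membership of $A$ in $\F'$ is a nondecreasing function of the numbers $A(s)$. Shiftedness in the other parts and the last assertion of the lemma are immediate from the definition of $\widehat A$.
\end{proof}

\begin{proposition}\label{prop:trace}
There is a family $\G\subseteq 2^T$ such that $\F=\{A\in\HH:A\cap T\in\G\}$ is optimal. Moreover, $\G$ is $t$-intersecting, closed under taking supersets in $T$, symmetric on each $O_i$, and closed under replacing $z_i$ by an unused point of $O_i$.
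\end{proposition}

\begin{proof}
Start with a shifted optimal family, and identify one part with $[2k]$. Applying Lemma~\ref{lem:step} with $\omega=\omega_p$ and $L=2,\dots,k-1$, we make the family symmetric on $[k-1]$.

Let $A^*$ be obtained from $A$ by replacing $A\cap[2k]$ with $\{2k+1-x:x\in[2k]\setminus A\}$. This involution of $\HH$ preserves the sizes of pairwise intersections. It also preserves shiftedness, since $A^*(s)=A(2k-s)+s-k$. The image of our family is symmetric on $\{k+2,\dots,2k\}$, and it maximizes the weight $A\mapsto\omega_p(A^*)$, which is invariant under the permutations of $[k]$. Apply Lemma~\ref{lem:step} with this weight and $L=2,\dots,k$, and then apply the involution again. We obtain a shifted optimal family that is symmetric on $[k-1]$ and on $\{k+1,\dots,2k\}$.

Treat the parts one after another. By the last assertion of Lemma~\ref{lem:step}, no symmetry already obtained is lost. The final family $\F$ is symmetric on each $X_i\setminus T_i$, so it is determined by $\G:=\{A\cap T:A\in\F\}$. The two closure properties of $\G$ follow from shiftedness. Finally, let $E,E'\in\G$. The members $E\cup(T\setminus E')$ and $E'$ of $\G$ cover $T$, so they extend to members of $\F$ that are disjoint outside $T$. These extensions meet exactly in $E\cap E'$, whence $|E\cap E'|\ge t$.
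\end{proof}

\section{A binomial inequality}\label{sec:binomial}

The following lemma controls the exchange that involves two of the points $z_i$.

\begin{lemma}\label{lem:binomial}
Let $k,l\ge 1$, put $\nu:=k+l-1$, and define
\[
u_n:=\sum_{a+b=n}\binom ka\binom{k-1}{a}\binom lb\binom{l-1}{b}.
\]
Then $g_n:=u_{\nu-n}/u_n$ is nondecreasing for $1\le n\le\nu-1$. Consequently, $g_ng_{n'}\ge 1$ whenever $n,n'$ lie in this range and $n+n'\ge\nu$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, since $g_ng_{\nu-n}=1$. If $l=1$, then $g_n=n/(k-n)$, and the case $k=1$ is symmetric. Assume that $k,l\ge 2$. We split $u_n$ and $u_{\nu-n}$ into two summands each, in a way that depends on a parameter $c>0$. Put
\[
D(a,b):=c\,a(l-b)+(k-a)b.
\]
On $[0,k]\times[0,l]$ this function is positive except at $(0,0)$ and $(k,l)$. For $1\le n\le\nu-1$, neither of these points occurs in the sums
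\[
kl\,u_n=\sum_{a+b=n}\binom ka^2\binom lb^2(k-a)(l-b),
\qquad
kl\,u_{\nu-n}=\sum_{a+b=n+1}\binom ka^2\binom lb^2ab.
\]
Multiply each term by $D/D$ and separate the two summands of the numerator. Using the identity $\binom{k}{a+1}(a+1)=\binom ka(k-a)$ and its analogue for $l$, we get
\[
kl\,u_n=\alpha_n+\beta_n,\qquad kl\,u_{\nu-n}=\alpha'_n+\beta'_n,
\]
where
\begin{align*}
\alpha_n&:=\sum_{a+b=n}\frac{F(a,b)}{D(a,b)},&
\alpha'_n&:=\sum_{a+b=n}\frac{cF(a,b)}{D(a+1,b)},&
F(a,b)&:=\binom ka^2\binom lb^2(k-a)^2\,b(l-b),\\
\beta_n&:=\sum_{a+b=n}\frac{c\widetilde F(a,b)}{D(a,b)},&
\beta'_n&:=\sum_{a+b=n}\frac{\widetilde F(a,b)}{D(a,b+1)},&
\widetilde F(a,b)&:=\binom ka^2\binom lb^2a(k-a)\,(l-b)^2.
\end{align*}
All four sums are positive. Interchanging the two coordinates and replacing $c$ by $1/c$ interchanges $(\alpha_n,\alpha'_n)$ with $(\beta_n,\beta'_n)$.

We claim that $\alpha'_n/\alpha_n$ is nondecreasing in $n$ for every fixed $c$. The support of $F$ is the box $0\le a\le k-1$, $1\le b\le l-1$. On this box define
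\[
R(a,b):=\frac{D(a,b)}{D(a+1,b)},\qquad
D^*(a,b):=\max\{D(a,b),D(a+1,b)\},\qquad
W:=\frac{F}{D^*}.
\]
The function $R$ is nondecreasing in $a$, because $D$ is positive and affine in $a$. It is also nondecreasing in $b$. Indeed, with $y=b/(l-b)$ we have
\[
R(a,b)=\frac{ca+(k-a)y}{c(a+1)+(k-a-1)y},
\]
and the derivative with respect to $y$ has numerator $ck>0$. Let $\sigma:=c(l-b)-b$ be the slope of $D$ in $a$. The function $W$ has the following three properties.

\medskip
\noindent\emph{(i) $W$ is log-concave in $a$.}
For fixed $b$, it is proportional to $\binom{k-1}{a}^2/D^*$. If $\sigma\ge0$, then $D^*=D(0,b)+\sigma(a+1)$, so $(a+1)/D^*$ is positive and concave. The remaining factor $\binom{k-1}{a}^2/(a+1)=\frac1k\binom{k-1}{a}\binom{k}{a+1}$ is log-concave. If $\sigma<0$, then $D^*=D(k,b)+|\sigma|(k-a)$, and we argue in the same way with the factors $(k-a)/D^*$ and $\frac1k\binom{k-1}{a}\binom ka$.

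\medskip
\noindent\emph{(ii) $W$ is log-concave in $b$.}
For $0\le a'\le k$, the function
\[
\frac{b(l-b)}{D(a',b)}=\left(\frac{ca'}{b}+\frac{k-a'}{l-b}\right)^{-1}
\]
is a multiple of a weighted harmonic mean of $b$ and $l-b$, and hence is concave. So $b(l-b)/D^*$, the minimum of two such functions, is concave. The factor $\binom lb^2$ is log-concave.

\medskip
\noindent\emph{(iii) $W(a+1,b)/W(a,b)$ is nondecreasing in $b$.}
It suffices to consider $D^*(a,b)/D^*(a+1,b)$. This equals $R(a+1,b)\le1$ when $\sigma\ge0$, and $R(a,b)\ge1$ when $\sigma<0$. Both expressions are nondecreasing in $b$, and $\sigma$ is decreasing in $b$.

\medskip
Let $\xi_n$ be a random integer with $\mathbb{P}(\xi_n=a)$ proportional to $W(a,n-a)$, where $W=0$ outside the box. By (ii) and (iii), the ratio $W(a,n+1-a)/W(a,n-a)$ is nondecreasing in $a$. By (i) and (iii), the ratio $W(a+1,n-a)/W(a,n-a)$ is nonincreasing in $a$. Both statements remain true at the ends of the supports, where the ratios may be $0$ or $\infty$. Thus $\xi_{n+1}$ lies between $\xi_n$ and $\xi_n+1$ in the stochastic order. Under the quantile coupling, the point $(\xi_{n+1},n+1-\xi_{n+1})$ is therefore at least $(\xi_n,n-\xi_n)$ in both coordinates. Writing $R_n:=R(\xi_n,n-\xi_n)$, we obtain $R_{n+1}\ge R_n$. Since
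\[
\frac{\alpha'_n}{\alpha_n}=c\,\frac{\mathbb{E}\max\{1,R_n\}}{\mathbb{E}\max\{1,1/R_n\}},
\]
the claim follows. By symmetry, $\beta'_n/\beta_n$ is nondecreasing as well.

Now fix $n$ with $1\le n\le\nu-2$, and let $c\to0$. All four sums stay bounded, and $\alpha_n$ and $\beta'_n$ stay bounded away from zero. If $n<k$, then every nonzero term of $\alpha'_n$ has $a+1<k$ and $b\ge1$. Its denominator is then at least $1$, so $\alpha'_n\to0$. If $n\ge k$, then every nonzero term of $\beta_n$ has $a<k$ and $b\ge1$, so $\beta_n\to0$. Hence $\alpha'_n\beta_n<\alpha_n\beta'_n$ for small $c$. By symmetry the reverse inequality holds for large $c$. We can therefore choose $c$ so that
\[
\frac{\alpha'_n}{\alpha_n}=\frac{\beta'_n}{\beta_n},
\]
and this common value is $g_n$. For the same $c$, the claim gives $\alpha'_{n+1}\ge g_n\alpha_{n+1}$ and $\beta'_{n+1}\ge g_n\beta_{n+1}$. Adding these inequalities yields $g_{n+1}\ge g_n$.
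\end{proof}

\section{Proof of the even theorem}\label{sec:even}

Fix $\F$ and $\G$ as in Proposition~\ref{prop:trace}. The parity of $K+t$ is not used until the end of this section. A set $E\subseteq T$ is the trace $A\cap T$ of exactly $\prod_i\binom{k_i}{|E_i|}$ sets $A\in\HH$. For $\A\subseteq2^T$, let $w_j(\A)$ be the total $\omega_j$-weight of the sets whose trace lies in $\A$.

Two subsets $E,E'$ of $T$ are \emph{compatible} if any two members of $\HH$ with these traces share at least $t$ points. This holds if $|E\cap E'|\ge t$. It also holds if
\begin{equation}\label{eq:compatible}
|E\cap E'|=t-1\quad\text{and}\quad |E_h|+|E'_h|<k_h\ \text{ for some }h,
\end{equation}
because the two members must then meet in $X_h\setminus T_h$.

A \emph{tight pair} consists of two members of $\G$, possibly equal, with exactly $t$ common points. A pair \emph{covers} a set if its union contains that set, and \emph{avoids} a set if its union is disjoint from it. We use two simple facts.

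\begin{enumerate}
\item[(G1)] Let $E\in\G$ and $x\in T\setminus E$. If no tight pair containing $E$ avoids $x$, then $(E\setminus\{y\})\cup\{x\}\in\G$ for every $y\in E$.
\item[(G2)] A tight pair with a common point in $T_i$ covers $O_i$. If $\G$ is symmetric on $P$, then a tight pair with a common point in $P$ covers $P$.
\end{enumerate}
For (G1), the new set shares at least $t$ points with every member of $\G$, so it belongs to $\G$ by optimality. For (G2), we could otherwise move a common point of one member to an uncovered point and obtain two members of $\G$ with only $t-1$ common points.

A set $\PP$ of tight pairs avoiding $J$ is called \emph{closed} if it is invariant under the permutations of $O$ that preserve $\G$, and contains every tight pair that avoids $J$ and shares a member with a pair in $\PP$. The set of all tight pairs avoiding $J$ is closed.

\begin{lemma}\label{lem:exchange}
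Let $J$ be a set of the form $\{x,z_i\}$ or $\{x\}$ with $x\in O_i$, or of the form $\{z_i,z_{i'}\}$ or $\{z_i\}$. In the last two cases assume that $\G$ is symmetric on $O$. Let $\PP$ be a closed set of tight pairs avoiding $J$. Then $\PP$ is empty in each of the following situations.
\begin{enumerate}
\item[(a)] $|J|=2$.
\item[(b)] $|J|=1$, and there is a number $m$ such that each pair in $\PP$ has one member of size less than $m$ and one of size greater than $m$.
\item[(c)] $|J|=1$, and there is an index $j$ such that $z_1,\dots,z_j\notin J$ and $z_j$ lies in exactly one member of each pair in $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\PP\ne\varnothing$. We first choose a set $P\subseteq T\setminus J$ on which $\G$ is symmetric, and declare some pairs of $\PP$ to be \emph{critical}.

\medskip
\noindent\emph{Case 1: some pair in $\PP$ has a common point in a part that meets $J$.}
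By (G2), the set $J$ is $\{z_i\}$ or $\{z_i,z_{i'}\}$. Let $P$ be $O_i$ or $O_i\cup O_{i'}$, respectively. A pair in $\PP$ is critical if it has a common point in $P$. Such a pair exists by assumption.

\medskip
\noindent\emph{Case 2: no pair in $\PP$ has a common point in a part that meets $J$.}
Choose a pair $\{E,E'\}\in\PP$ and an index $h$ such that the pair has a common point in $T_h$. Then $J\cap T_h=\varnothing$. Put $P:=O_h$ if $k_h\ge2$, and $P:=\{z_h\}$ if $k_h=1$. A pair in $\PP$ is critical if it has a common point in $P$ and the sizes of its members in $T_h$ have sum greater than $k_h$.

Again a critical pair exists. If $k_h=1$, then $\{E,E'\}$ is one. Otherwise this pair covers $O_h$ by (G2). If it has no common point in $O_h$, then $z_h$ is a common point, and in one member we can replace $z_h$ by a point of $O_h$ that lies in the other member. If $z_h$ is uncovered, we add it to one member. As $\PP$ is closed, we obtain a pair in $\PP$ that covers $T_h$ and has a common point in $P$.

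\medskip
In both cases, let $\Gamma$ be the graph whose vertices are the orbits of the members of critical pairs under the permutations of $P$. Each critical pair gives an edge, possibly a loop, between the orbits of its members. For a vertex $v$, put
\[
v^+:=\{(E\setminus\{o\})\cup J: E\in v,\ o\in E\cap P\}.
\]
The families $v^+$ are distinct orbits. They are disjoint from $\G$, since deleting a common point from one member of a critical pair, and adding $J$, leaves only $t-1$ common points.

Let $r(v)$ be the number of members of $\HH$ with trace in $v^+$, divided by the number with trace in $v$. We claim that
\begin{equation}\label{eq:product}
r(v)r(v')\ge1\qquad\text{for every edge }vv'.
\end{equation}
Let $\{E,E'\}$ be a critical pair with $E\in v$ and $E'\in v'$, and put $a:=|E\cap P|$ and $a':=|E'\cap P|$. Then $1\le a,a'\le|P|$, and (G2) gives $a+a'\ge|P|+1$. In Case~1 with $J=\{z_i\}$, we have $r(v)=a/(|P|+1-a)$, which gives~\eqref{eq:product}. In Case~1 with $J=\{z_i,z_{i'}\}$, use Lemma~\ref{lem:binomial} with $(k,l)=(k_i,k_{i'})$, so that $\nu=|P|+1$. Taking complements in $T_i\cup T_{i'}$ shows that $r(v)=u_{\nu-a}/u_a$, and~\eqref{eq:product} follows. In Case~2,
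\[
r(v)=\frac{a}{|P|+1-a}\cdot\frac{|E_h|}{k_h+1-|E_h|}\cdot
\prod_{\ell:\,J_\ell\ne\varnothing}\binom{k_\ell}{|E_\ell|+|J_\ell|}\Big/\binom{k_\ell}{|E_\ell|}.
\]
Each factor, multiplied by the corresponding factor of $r(v')$, is at least $1$. For the first two factors this follows from $a+a'\ge|P|+1$ and $|E_h|+|E'_h|\ge k_h+1$. For the others, put $d:=|J_\ell|$. The function $\phi(b):=\binom{k_\ell}{b+d}/\binom{k_\ell}{b}$ is decreasing on $0\le b\le k_\ell-d$ and satisfies $\phi(b)\phi(k_\ell-d-b)=1$. Since $E_\ell$, $E'_\ell$, and $J_\ell$ are pairwise disjoint, we have $|E_\ell|+|E'_\ell|\le k_\ell-d$. This proves~\eqref{eq:product}.

For a set $I$ of vertices, put
\[
\A^+:=\bigcup_{v\in I}v^+,\qquad \A^-:=\bigcup_{v\in N(I)}v,\qquad \G':=(\G\setminus\A^-)\cup\A^+.
\]
We next show that any two members of $\G'$ are compatible, provided that $|J|=2$ or $I$ is independent. Let $C=(E\setminus\{o\})\cup J$, where $E\in v\in I$ and $o\in E\cap P$.

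First let $E'\in\G\setminus\A^-$, and assume that $|C\cap E'|<t$. Then $|C\cap E'|=t-1$, and $\{E,E'\}$ is a tight pair that avoids $J$ and has $o$ as a common point. This pair belongs to $\PP$, but it is not critical, as $E'\notin\A^-$. So we are in Case~2 and $|E_h|+|E'_h|\le k_h$. Since $|C_h|=|E_h|-1$, the sets $C$ and $E'$ are compatible by~\eqref{eq:compatible}.

Now let $C'=(E'\setminus\{o'\})\cup J$, where $E'\in v'\in I$ and $o'\in E'\cap P$. Then
\[
|C\cap C'|\ge|E\cap E'|-2+|J|.
\]
So $|C\cap C'|<t$ is possible only if $|J|=1$ and $\{E,E'\}$ is a tight pair with two common points in $P$. Such a pair belongs to $\PP$ and covers $P$, so it is critical in either case. This cannot happen when $I$ is independent.

For all these choices of $I$, the optimality of $\F$ now gives
\begin{equation}\label{eq:optimal}
w_j(\A^+)\le w_j(\A^-)\qquad(0\le j\le p).
\end{equation}

In situation (a) we have $w_0(v^+)=\lambda r(v)w_0(v)$. By~\eqref{eq:product}, Lemma~\ref{lem:level} applies to $f(v)=w_0(v)$ and $g(v)=w_0(v^+)/\lambda$. It gives a nonempty set $I$ with $w_0(\A^+)\ge\lambda w_0(\A^-)$. As $\Gamma$ has no isolated vertices, $\A^-$ is nonempty, and this contradicts~\eqref{eq:optimal}.

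In situation (b), put $w:=w_0$ and color a set according to whether its size is less than $m$. In situation (c), put $w:=w_j$ and color a set according to whether it contains $z_j$; here $z_j\notin P$, since $z_j$ is not a common point of any pair in $\PP$. In both situations all sets in $v\cup v^+$ have the same color, and the colors form a bipartition of $\Gamma$. Also $w(v^+)\ge r(v)w(v)$, because the point of $J$ contributes a factor $\lambda$ to the weight and the deleted point contributes at most $\lambda$. Lemma~\ref{lem:level}, applied to $f(v)=w(v)$ and $g(v)=w(v^+)$, gives a nonempty set $I$ inside one color class with $w(\A^+)\ge w(\A^-)$. By~\eqref{eq:optimal},
\[
w(\A^+)=w(\A^-).
\]
The families $\A^+$ and $\A^-$ are nonempty and have opposite colors. So the two sides are nonzero integer polynomials in $\lambda,\mu_1,\dots,\mu_p$ with no monomial in common: the exponents of $\lambda$ differ in (b), and the exponents of $\mu_j$ differ in (c). This contradicts algebraic independence.
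\end{proof}

\begin{proposition}\label{prop:tight}
Put $m:=(K+t-1)/2$. The family $\G$ is symmetric on $O$. A tight pair that does not cover $T$ has union $T\setminus\{z_i\}$ for some $i$, and both of its members have size $m$. Moreover, $|E|\ge m$ for every $E\in\G$.
\end{proposition}

\begin{proof}
Let $x\in O_i$. By Lemma~\ref{lem:exchange}(a), no tight pair avoids $\{x,z_i\}$. By (G2), a tight pair that avoids $x$ does not have $z_i$ as a common point. Hence $z_i$ lies in exactly one member of each such pair, and Lemma~\ref{lem:exchange}(c) with $J=\{x\}$ shows that there is no such pair. Thus every tight pair covers $O$. By (G1), the family $\G$ is symmetric on $O$.

We may now apply Lemma~\ref{lem:exchange}(a) to each set $\{z_i,z_{i'}\}$ with $i\ne i'$. It follows that a tight pair $\{E,E'\}$ that does not cover $T$ has union $T\setminus\{z_i\}$ for some $i$. Therefore
\[
|E|+|E'|=K-1+t=2m.
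\]
For fixed $i$, the pairs of this kind whose members do not have size $m$ form a closed set. This set is empty by Lemma~\ref{lem:exchange}(b).

Finally, let $E\in\G$ with $|E|\ne m$. Every tight pair with a member of this size covers $T$. By repeated use of (G1), all subsets of $T$ of size $|E|$ belong to $\G$. Two of them share only $\max\{0,2|E|-K\}$ points, so $2|E|\ge K+t$ and $|E|>m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $K+t$ is even, then the number $m$ in Proposition~\ref{prop:tight} is not an integer. Hence every member of $\G$ has at least $(K+t)/2$ points, and $\F\subseteq\K_t(T)$. Since $|\F|=M_t$ and $\K_t(T)$ is $t$-intersecting, the theorem follows.
\end{proof}

\section{Proof of the odd theorem}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Keep the families $\F$ and $\G$ from the previous section. By the symmetry of $\HH$, we may assume that $Z$ consists of those $z_j$ for which $j$ is the first index with its value of $k_j$.

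We first show that no tight pair avoids a point of $T\setminus Z$. By Proposition~\ref{prop:tight}, it suffices to consider a point $z_i$ such that $k_i=k_j$ for some $j<i$. Apply the shift from $z_j$ to $z_i$ to the family $\G$. Let $\A$ be the family of members that move, and let $\A'$ be the family of their images. Since $\G$ is symmetric on $O$, so is $\A$. Therefore $\A'$ is the image of $\A$ under the order-preserving interchange of $T_i$ and $T_j$, which gives
\[
w_j(\A)=\mu_j\,w_j(\A').
\]
The shifted family is $t$-intersecting and $\mu_j<1$, so optimality forces $\A=\varnothing$. Thus $\G$ is closed under replacing $z_j$ by $z_i$. Consequently a tight pair that avoids $z_i$ does not have $z_j$ as a common point. Such a pair covers $z_j$ by Proposition~\ref{prop:tight}, so $z_j$ lies in exactly one of its members. Lemma~\ref{lem:exchange}(c) with $J=\{z_i\}$ now shows that no tight pair avoids $z_i$.

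Put
\[
\Y:=\{Z\setminus E: E\in\G,\ |E|=m\}.
\]
Suppose that two members of $\Y$, possibly equal, are disjoint. Choose $m$-sets $E,E'\in\G$ that cover $Z$, with $|E\cup E'|$ as large as possible. Since $|E\cup E'|\le2m-t=K-1$, some point $x\in T\setminus Z$ is uncovered. By (G1), we can replace a point of $E\cap E'$ by $x$ in the set $E$ and remain in $\G$. This enlarges the union, a contradiction. Hence $\Y$ is $1$-intersecting.

The family in the statement of the theorem is therefore $t$-intersecting. Indeed, two of its traces on $T$ either have total size at least $2m+1=K+t$, or both have size $m$ and miss a common point of $T$. By Proposition~\ref{prop:tight}, this family contains $\F$, so it has size $M_t$.

If $|Z|\le2$, then some $z\in Z$ lies in every member of $\Y$. Every $E\in\G$ then satisfies $|E\setminus\{z\}|\ge m$, and so $\F\subseteq\K_t(T\setminus\{z\})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
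The even case is Theorem~\ref{thm:even}. In the odd case, $\K_t(T\setminus\{z\})$ consists of the sets $A$ with $|T\setminus A|<\rho$, together with those that have $|T\setminus A|=\rho$ and $z\notin A$. When the parts are equal, the number of sets of the second kind does not depend on $z$, so it equals $\rho s_\rho/K$.
\end{proof}

\section{Examples and a conjecture}\label{sec:examples}

Balls need not be the only extremal families in Theorem~\ref{thm:even}. For $k_1=k_2=2$ and $t=2$, the ball has $1+4+4=9$ members. The $2$-star with one fixed point in each part also has $3\cdot3=9$ members.

In Theorem~\ref{thm:odd}, the best part from which to take $z$ depends on $t$. For $(k_1,k_2)=(2,3)$, direct counting gives the following values of $|\K_t(T\setminus\{z\})|$:
\[
\begin{array}{c|cc}
 & z\in X_1 & z\in X_2\\ \hline
t=2 & 33 & 32\\
t=4 & 3 & 4
\end{array}
\]
Thus parts of different sizes have no fixed order of preference, and the shift in Section~\ref{sec:odd} does not carry over to them. We nevertheless expect that $\Y$ can always be taken to be a star.

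\begin{conjecture}
If $K+t$ is odd, then for all $k_1,\dots,k_p$,
\[
M_t=\max_{z\in T}|\K_t(T\setminus\{z\})|.
\]
\end{conjecture}

\section{A Hilton-type consequence}\label{sec:hilton}

The passage from $M_t$ to sums of cross-$t$-intersecting families is known for vertex-transitive systems; see Wang and Zhang~\cite{WZ} and Borg~\cite{Borg}. We include the short argument.

\begin{proof}[Proof of Corollary~\ref{cor:hilton}]
Join two members of $\HH$ if they share fewer than $t$ points. This graph is vertex-transitive and has independence number $M_t$. Let $I$ consist of the sets that lie in at least two of the families $\F_j$. No member of any $\F_j$ has a neighbor in $I$. In particular, $I$ is independent. Put $U:=I\cup N(I)$.

If $\A$ is a largest independent set, then $(\A\setminus U)\cup I$ is independent, so $|I|\le|\A\cap U|$. Averaging over the images of $\A$ under all automorphisms gives $|I|\le M_t|U|/|\HH|$. The sets that lie in exactly one $\F_j$ are outside $U$, and therefore
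\[
\sum_{j=1}^q|\F_j|\le q|I|+|\HH|-|U|
\le\frac{|I|}{M_t}\,qM_t+\left(1-\frac{|I|}{M_t}\right)|\HH|
\le\max\{qM_t,|\HH|\}.
\]
Theorems~\ref{thm:even} and~\ref{thm:odd} give $M_t=\max_S|\K_t(S)|$. The bound is attained by $q$ copies of a largest $\K_t(S)$, or by $\HH$ together with $q-1$ empty families.
\end{proof}

\section{Use of automated tools}

The arguments and the text of this manuscript were produced by an AI system. The proofs have not been checked by a proof assistant.

\end{document}
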